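\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmA}{Theorem~\ref{thm:upper}}
\newtheorem*{thmB}{Theorem~\ref{thm:lower}}
\newtheorem*{thmC}{Theorem~\ref{thm:equal}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}
\title{Binding numbers of tight contact structures on the three-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tight contact structure $\xi_n$ on the three-torus is
supported by a genus one open book with $2n+1$ binding components.  For
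every $n\ge2$ this disproves the formula $\bn(\xi_n)=3n$ proposed by Etnyre
and Ozbagci.  We also show that no supporting open book with zero entropy
monodromy has a smaller page, and that those with smallest page come from
triangulations of a $(2n+1)$--gon.
\end{abstract}

\maketitle

\section{Introduction}

An open book of a closed oriented $3$--manifold {\em supports} a contact
structure $\xi$ if, after an isotopy, $\xi$ has a contact form $\alpha$ such
that $d\alpha$ is positive on the pages and $\alpha$ is positive on the
binding.  The {\em support genus} of $\xi$ is the least genus of the page of a
supporting open book.  The {\em binding number} $\bn(\xi)$ is the least number
of binding components among supporting open books of that genus, and the
{\em support norm} $\sn(\xi)$ is the least value of $-\chi(P)$ over the pages
$P$ of all supporting open books \cite{EO}.

On $T^3=\R^3/\Z^3$ let
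\[ \xi_n=\ker\bigl(\cos(2\pi nz)\,dx+\sin(2\pi nz)\,dy\bigr),\qquad n\ge1, \]
and give $T^3$ the orientation that makes these contact structures positive.
They are tight and pairwise non-diffeomorphic, and every tight contact
structure on $T^3$ is diffeomorphic to one of them \cite{Gi94,Ka}.

Let $P_b$ be the surface of genus one with $b$ boundary components
$\delta_j$, indexed by $j\in\Z/b$.  Fix disjoint non-separating curves $c_j$
in $P_b$ such that $c_j$, $c_{j+1}$ and $\delta_j$ bound a pair of pants.  We
write $t_c$ for the right-handed Dehn twist along $c$.

Van Horn-Morris \cite{VHM} constructed genus one open books for all the
$\xi_n$, and Klukas \cite{Kl} later obtained such open books from binding
sums.  Etnyre and Ozbagci \cite[Section 8]{EO} asked for the binding number of
$\xi_n$.  On the basis of Van Horn-Morris's examples they put forward the
conjecture that $\bn(\xi_n)=3n$.  We show that it fails for every $n\ge2$.

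\begin{thm}\label{thm:upper}
For every $n\ge1$, the contact structure $\xi_n$ is supported by the open book
with page $P_{2n+1}$ and monodromy
\[ \Bigl(\prod_{j=0}^{2n}t_{\delta_j}\Bigr)\; t_{c_0}^{-3}
   \Bigl(\prod_{j=1}^{2n-2}t_{c_j}^{-4}\Bigr)\,
   t_{c_{2n-1}}^{-3}\; t_{c_{2n}}^{-(2n+1)} . \]
Hence $\bn(\xi_n)\le 2n+1$ and $\sn(\xi_n)\le 2n+1$.
\end{thm}

The number $2n+1$ is optimal in a wide class of open books of arbitrary genus.
The Nielsen--Thurston decomposition of the monodromy cuts the binding exterior
into {\em periodic} and {\em pseudo-Anosov pieces}.  Call an open book of $T^3$
{\em tame} if the fundamental group of each pseudo-Anosov piece has cyclic,
possibly trivial, image in $\pi_1(T^3)$.  An open book whose monodromy has zero
entropy has no pseudo-Anosov piece, so it is tame.  This includes the open
books of Theorem~\ref{thm:upper}.

\begin{thm}\label{thm:lower}
If a tame open book with page $P$ supports $\xi_n$, then $-\chi(P)\ge 2n+1$.
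\end{thm}

\begin{thm}\label{thm:equal}
The tame open books that support $\xi_n$ and have $-\chi(P)=2n+1$ are, up to
diffeomorphism, exactly those with page $P_{2n+1}$ and monodromy
$\prod_j t_{\delta_j}t_{c_j}^{-2-\tau_j}$, where $\tau_j$ is the number of
triangles at the $j$th vertex in some triangulation of a convex $(2n+1)$--gon
by diagonals.
\end{thm}

We do not prove the lower bound without tameness.  Thus the conjecture is
settled, but we leave open whether $\bn(\xi_n)$ equals $2n+1$.  By
Theorem~\ref{thm:lower}, a smaller open book would have a pseudo-Anosov piece
that carries a non-cyclic subgroup of $\pi_1(T^3)$.

Section~\ref{sec:polygons} finds the shortest unimodular lattice polygons with
a given winding number, and Section~\ref{sec:books} turns such polygons into
open books.  In Section~\ref{sec:tori} we find a cycle of tori and annuli in
the binding exterior of a tame open book.  In Section~\ref{sec:twisting} we
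bound the length of this cycle by following a Legendrian knot along it.
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and
Theorems~\ref{thm:lower} and~\ref{thm:equal} in Section~\ref{sec:lower}.

Background on open books and contact structures can be found in \cite{Et06},
on the Nielsen--Thurston classification in \cite{FM}, and on incompressible
surfaces and Seifert fibrations in \cite{Ja}.  We use Giroux's theorem that two
contact structures supported by the same open book are isotopic \cite{Gi02}.

\section{Lattice polygons with a given winding number}\label{sec:polygons}

A sequence $(v_j)_{j\in\Z}$ in $\Z^2$ is {\em unimodular} if
$\det(v_j,v_{j+1})=1$ for all $j$.  Then $v_j$ is primitive and
$\det(v_j,v_{j-1}+v_{j+1})=0$, so
\begin{equation}\label{eq:coeff}
v_{j-1}+v_{j+1}=a_jv_j
\end{equation}
for integers $a_j$, the {\em coefficients} of the sequence.  Any sequence of
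integers is the sequence of coefficients of a unimodular sequence, unique up to
$SL_2(\Z)$.  If $a_{j+b}=a_j$ for all $j$, then $v_{j+b}=Av_j$ for a single
matrix $A\in SL_2(\Z)$.

When $A$ is the identity we call $(v_j)$ a {\em polygon of length $b$}.  The
segments $[v_j,v_{j+1}]$ then form a closed path, usually not embedded, that
turns strictly counterclockwise about the origin.  The number of turns is the
{\em winding number} of the polygon.  Each segment subtends an angle less than
$\pi$, so a polygon with winding number $n$ has length at least $2n+1$.

\begin{lemma}\label{lem:fan}
The vectors
\[ v_j=(-1)^j(1,-j)\quad(0\le j\le 2n-1),\qquad v_{2n}=(0,-1) \]
form a polygon of length $2n+1$ and winding number $n$.  Its coefficients are
$a_0=a_{2n-1}=-1$, $a_{2n}=-(2n-1)$, and $a_j=-2$ for $1\le j\le 2n-2$.
\end{lemma}

\begin{proof}
For $0\le j\le 2n-2$ we have
$\det(v_j,v_{j+1})=-\det((1,-j),(1,-j-1))=1$.  The two remaining determinants
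are $\det((-1,2n-1),(0,-1))=1$ and $\det((0,-1),(1,0))=1$.

The closed path meets the vertical axis once in each segment $[v_j,v_{j+1}]$
with $0\le j\le 2n-2$, once at $v_{2n}$, and nowhere else.  Its argument is
strictly increasing, so it makes $2n$ half turns.  The coefficients follow by
substitution in~\eqref{eq:coeff}.
\end{proof}

All polygons of this length are described by the correspondence of Conway and
Coxeter \cite{CC}.  We recall the argument in the form that we need.

\begin{lemma}\label{lem:farey}
Let $k=2n+1$.  A sequence $(a_j)$ of period $k$ is the sequence of coefficients
of a polygon of length $k$ and winding number $n$ if and only if there is a
triangulation of a convex $k$--gon with $-a_j$ triangles at the $j$th vertex.
\end{lemma}

\begin{proof}
Put $w_j=(-1)^jv_j$.  Then $(v_j)$ is unimodular if and only if
$\det(w_j,w_{j+1})=-1$ for all $j$.  If the clockwise angle from $w_j$ to
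$w_{j+1}$ is $\omega_j\in(0,\pi)$, the counterclockwise angle from $v_j$ to
$v_{j+1}$ is $\pi-\omega_j$.  Since $k$ is odd, $(v_j)$ is a polygon of length
$k$ and winding number $n$ exactly when $w_{j+k}=-w_j$ and
$\omega_0+\dots+\omega_{k-1}=\pi$.  This says that the slopes of the $w_j$ are,
in cyclic order, the vertices of an embedded ideal $k$--gon whose sides are
edges of the Farey tessellation.

Such a $k$--gon is a union of Farey triangles.  Every triangulated $k$--gon
arises in this way, as one sees by attaching its triangles one at a time.  The
Farey neighbors of $w_j$ are the slopes of $w_{j-1}+mw_j$, $m\in\Z$, in order,
and $-w_{j+1}=w_{j-1}+a_jw_j$.  Hence $|a_j|$ triangles of the $k$--gon meet at
the $j$th vertex.  Finally $a_j=\det(w_{j-1},w_{j+1})$ is negative because
$\omega_{j-1}+\omega_j<\pi$.
\end{proof}

\begin{remark}
Running $n$ times around the triangle $(1,0)$, $(-1,1)$, $(0,-1)$ gives a
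polygon of length $3n$, the number in the conjecture.  The first improvement is
the pentagon $(1,0)$, $(-1,1)$, $(1,-2)$, $(-1,3)$, $(0,-1)$, which has winding
number $2$.
\end{remark}

\section{Genus one open books via lattice polygons}\label{sec:books}

Each edge of a polygon contributes one pair of pants to a page.  These blocks
are due to Van Horn-Morris \cite{VHM}.  Etg\"u \cite{Eg} also builds genus one
open books on torus bundles, and Dehornoy \cite{De} describes the Birkhoff
sections of the geodesic flow on a flat torus by convex lattice polygons.  We
give the construction by explicit formulas, from which the contact structure
can be read directly.

\begin{lemma}\label{lem:book}
Let $(v_j)$ be a unimodular sequence whose coefficients have period $b$, and let
$v_{j+b}=Av_j$.  The open book with page $P_b$ and monodromy
\[ \phi_a=\prod_{j\in\Z/b}t_{\delta_j}\,t_{c_j}^{\,a_j-2} \]
is an open book of $T^3$ if and only if $A$ is the identity.  In that case it
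supports $\xi_n$, where $n$ is the winding number of the polygon.
\end{lemma}

\begin{proof}
Put $e_j=v_{j+1}-v_j$, so that
\begin{equation}\label{eq:dets}
\det(v_j,e_j)=\det(v_{j+1},e_j)=1 .
\end{equation}
Let $\gamma_0(s)=v_j+(s-j)e_j$ for $s\in[j,j+1]$.  Let
$\gamma=(\gamma_1,\gamma_2)$ be the convolution of $\gamma_0$ with an even,
non-negative bump function of integral one supported in
$(-\epsilon,\epsilon)$, where $\epsilon<1/4$.

At distance at least $\epsilon$ from the integers we have $\gamma=\gamma_0$,
and there $\det(\gamma,\gamma')=1$.  For $|s-j|\le1/4$ the vector $\gamma'(s)$
is a convex combination of $e_{j-1}$ and $e_j$, so by~\eqref{eq:dets}
\begin{equation}\label{eq:neck}
\det(v_j,\gamma'(s))=1\qquad\text{for }|s-j|\le 1/4 .
\end{equation}
In particular $\det(\gamma,\gamma')=1+O(\epsilon)$ for $|s-j|\le\epsilon$.  Fix
$\epsilon$ so small that $\det(\gamma,\gamma')>0$ everywhere.

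Choose a smooth non-decreasing function $\rho$ on $[0,1]$ that equals $0$ on
$[0,1/4]$ and $1$ on $[3/4,1]$, with $\rho(1/2)=1/2$ and $\rho'(1/2)>0$.  On
$T^2\times\R$, with coordinates $q=(x,y)$ and $s$, define
\begin{gather*}
\alpha=\gamma_1(s)\,dx+\gamma_2(s)\,dy,\qquad
R=\gamma_2'(s)\,\partial_x-\gamma_1'(s)\,\partial_y,\\
f(q,s)=\bigl(1-\rho(s-j)\bigr)e^{2\pi i\,v_j\cdot q}
       +\rho(s-j)\,e^{2\pi i\,v_{j+1}\cdot q}\qquad\text{for }s\in[j,j+1].
\end{gather*}
These are smooth, and they are invariant under
$(q,s)\mapsto((A^{T})^{-1}q,s+b)$.  They therefore descend to the quotient, a
torus bundle $Y$.  The first Betti number of $Y$ is $3$ only when $A$ is the
identity, and then $Y=T^3$.

\begin{claim}
The form $\alpha$ is a contact form, and $R$ is a positive multiple of its Reeb
field.  If $A$ is the identity, then $\ker\alpha$ is diffeomorphic to $\xi_n$.
\end{claim}

\begin{proof}
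We have $\alpha\wedge d\alpha=\det(\gamma,\gamma')\,dx\wedge ds\wedge dy$,
$\iota_Rd\alpha=0$, and $\alpha(R)=\det(\gamma,\gamma')>0$.  If $A$ is the
identity, write $\gamma(s)=|\gamma(s)|\,(\cos 2\pi nz(s),\sin 2\pi nz(s))$.
Then $z'>0$ and $z(s+b)=z(s)+1$.  The diffeomorphism $(q,s)\mapsto(q,z(s))$
carries $\ker\alpha$ to $\xi_n$.
\end{proof}

\begin{claim}
The link $B=f^{-1}(0)$ and the map $f/|f|$ form an open book of $Y$ with page
$P_b$.  It supports $\ker\alpha$.
\end{claim}

\begin{proof}
The derivative of $v\cdot q$ along $R$ is $\det(v,\gamma')$.  For
$s\in[j+1/4,j+3/4]$ we have $\gamma'=e_j$, and for $|s-j|\le1/4$ we have
$f=e^{2\pi i\,v_j\cdot q}$.  Thus \eqref{eq:dets} and~\eqref{eq:neck} give
\begin{equation}\label{eq:eigen}
df(R)=2\pi i f
\end{equation}
everywhere.  Hence $f/|f|$ is a submersion on $Y-B$, and $R$ is positively
transverse to its fibers.

On the slab $j\le s\le j+1$ use the coordinates $u=e_j\cdot q$ and
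$w=v_j\cdot q$ on $T^2$.  Then $f=e^{2\pi iw}g(u,s)$, where
\[ g(u,s)=1-\rho(s-j)+\rho(s-j)e^{2\pi iu}. \]
The function $g$ vanishes only at $(u,s)=(1/2,j+1/2)$.  At that point
$dg=-2\rho'(1/2)\,ds-\pi i\,du$.  So $0$ is a regular value of $f$, the link $B$
has one component $B_j$ in each slab, and $(B,f/|f|)$ is an open book.

In the slab, the page $f/|f|=1$ is the graph $e^{2\pi iw}=\bar g/|g|$ over the
$(u,s)$--annulus with one point removed.  Its closure is a pair of pants bounded
by $\delta_j=B_j$ and by two circles $c_j$ and $c_{j+1}$, at heights $j$ and
$j+1$.  These pairs of pants are glued in a cycle to form $P_b$.

Since the Reeb field is positively transverse to the pages, $d\alpha$ is
positive on them.  Along $B_j$ we have $d\alpha=ds\wedge du$ and
\[ d\operatorname{Re}f\wedge d\operatorname{Im}f
  =d\operatorname{Re}g\wedge d\operatorname{Im}g
  =2\pi\rho'(1/2)\,ds\wedge du . \]
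So $\alpha\wedge d\operatorname{Re}f\wedge d\operatorname{Im}f$ is a positive
multiple of $\alpha\wedge d\alpha$ along $B$.  This is the condition that
$\alpha$ be positive on $B$, oriented as the boundary of a page.
\end{proof}

It remains to find the monodromy.  By~\eqref{eq:eigen} the time one map of $R$
is the first return map to a page.  For $s\in[j+1/4,j+3/4]$ we have
$R=\partial_w$, so this map is the identity there.  The orbits near $B_j$ run
once along $B_j$ in the positive direction and cross each page once.  Making the
flow meridional near $B_j$ therefore contributes $t_{\delta_j}$.

For $|s-j|\le1/4$ the page is the annulus $w=0$, oriented by $ds\wedge du$.
Here $\gamma'=e_j-h(s)v_j$ for a function $h$.  Since
$e_{j-1}=e_j-(a_j-2)v_j$, the function $h$ goes from $a_j-2$ to $0$ as $s$
increases.  We have $du(R)=\det(e_j,\gamma')=h(s)$, so the return map is
$(s,u)\mapsto(s,u+h(s))$.  This is $t_{c_j}^{\,a_j-2}$.  Thus the monodromy is
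$\phi_a$.
\end{proof}

\section{Tori in the binding exterior}\label{sec:tori}

We first recall some facts about surfaces in $T^3$.  A compressible torus bounds
a solid torus or a region that lies in a ball.  The fundamental group of that
side has cyclic image in $\pi_1(T^3)=\Z^3$, and so that of the other side does
not.  We call the former the {\em small side}.  Any $k\ge1$ disjoint
incompressible tori are isotopic to parallel linear tori.  They can be numbered
$T_j$, $j\in\Z/k$, so that they cut $T^3$ into regions $Q_j\cong T^2\times I$
with $Q_j$ between $T_j$ and $T_{j+1}$.

There is no Klein bottle in $T^3$.  Such a surface would be one-sided, hence
non-zero in $H_2(T^3;\Z/2)$.  But its fundamental group would have cyclic image,
so its inclusion would factor up to homotopy through a circle.

\begin{lemma}\label{lem:tori}
Let a tame open book of $T^3$ have binding $B$, page $P$ and binding exterior
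$E$.  For some $k$ with $1\le k\le-\chi(P)$ there are $k$ disjoint tori $T_j$ in
the interior of $E$ with the following properties.
\begin{enumerate}
\item Each $T_j$ is incompressible in $T^3$ and transverse to the pages.
\item Each region $Q_j$ meets $B$.
\item Each $Q_j\cap E$ contains an annulus $A_j$ that joins the two boundary
tori of $Q_j$ and is foliated by circles transverse to the pages.
\end{enumerate}
If $k=-\chi(P)$, then $P=P_k$ and the monodromy is
$\prod_jt_{\delta_j}^{d_j}t_{c_j}^{m_j}$ with $d_j=\pm1$ and $m_j\in\Z$.
\end{lemma}

\begin{proof}
Since $\pi_1(P)$ maps onto $\Z^3$, we have $\chi(P)\le-2$.  There are no Klein
bottles, so the reducing curves of the monodromy sweep out tori transverse to
the pages.  We call them the {\em reducing tori}.  Each piece $C$ of $E$ has
$\chi(P\cap C)\le-1$.  A periodic piece is Seifert fibered by the orbits of the
suspension flow, and these are transverse to the pages.

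\medskip\noindent
{\bf Case A: some reducing torus is incompressible in $T^3$.}

Let the $T_j$ be all such tori.  Each $Q_j$ meets $B$, because $T^2\times I$
does not fiber over the circle with fiber of negative Euler characteristic.

Every other reducing torus, and every component of $\partial E$, is compressible
in $T^3$.  Its small side contains no $T_j$.  Such a torus therefore separates
the region $Q_j$ in which it lies, but it does not separate the two boundary
tori of $Q_j$ from each other.  It follows that one piece $C_j\subset Q_j$
contains both of these boundary tori.

The image of $\pi_1(C_j)$ is not cyclic, so $C_j$ is periodic by tameness.  In
its base orbifold choose an arc that joins the two corresponding boundary
circles and avoids the cone points.  Let $A_j$ be the annulus over this arc.
The pieces $C_j$ are distinct, so $k\le-\chi(P)$.

Suppose $k=-\chi(P)$.  Then the $C_j$ are the only pieces, and each $P\cap C_j$
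is connected with Euler characteristic $-1$.  It has boundary on $T_j$, on
$T_{j+1}$ and on $\partial E$, so it is a pair of pants with one boundary circle
on each.  Hence $P=P_k$, and the monodromy preserves each pair of pants and each
of its boundary circles.  It is therefore of the form
$\prod_jt_{\delta_j}^{d_j}t_{c_j}^{m_j}$.

The piece $C_j$ is the product of a pair of pants and a circle.  The region
$Q_j$ is obtained from it by a Dehn filling whose slope meets the fiber $|d_j|$
times.  Since $Q_j\cong T^2\times I$, we must have $|d_j|=1$.

\medskip\noindent
{\bf Case B: no reducing torus is incompressible in $T^3$.}

The reducing tori and the components of $\partial E$ all separate $T^3$, so
their dual graph is a tree.  Direct each edge away from its small side.  The
tree has a sink.  This is not a neighborhood of a binding component, so it is a
piece $C$.  Thus
\[ T^3=C\cup S_1\cup\dots\cup S_m, \]
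where the $S_i$ are the small sides of the boundary tori of $C$.  Each $S_i$ is
a solid torus or lies in a ball, so $H_1(S_i)$ and $H_1(\partial S_i)$ have the
same image in $H_1(T^3)$.  Hence $H_1(C)$ maps onto $H_1(T^3)$, and $C$ is
periodic by tameness.  Its base orbifold $O$ is orientable, since there are no
Klein bottles.

Suppose that $O$ is planar.  Then $H_1(C;\Q)$ is spanned by curves in
$\partial C$.  So two of the $S_i$, say $S_1$ and $S_2$, are solid tori whose
cores are linearly independent in $H_1(T^3)$.  The regular fiber of $C$ is
homologous to a multiple of each core.  It is therefore null-homologous in
$T^3$, and it is a meridian of both $S_1$ and $S_2$.  Take a vertical annulus in
$C$ from $\partial S_1$ to $\partial S_2$ and cap it with two meridian disks.
The result is a sphere that meets the core of $S_1$ once, which is impossible in
$T^3$.

So $O$ contains two simple closed curves that avoid the cone points and cross
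once.  The torus $T_1$ over the first curve is transverse to the pages.  It does
not separate $T^3$, so it is incompressible.  The torus over the second curve,
cut open along $T_1$, is the required annulus $A_1$.  In this case
$k=1<-\chi(P)$.
\end{proof}

\section{The twisting of a Legendrian knot across the tori}\label{sec:twisting}

A knot in $T^3$ that is isotopic to a linear circle lies on an incompressible
torus, and all such tori give it the same framing.  If the knot $L$ is
Legendrian, its {\em twisting number} $\tw(L)$ is the contact framing measured
against this one.

\begin{prop}[Kanda \cite{Ka}; see also \cite{Gh}]\label{prop:kanda}
Let $L$ be a Legendrian knot in $(T^3,\xi_n)$ that is smoothly isotopic to a
linear circle, and let $r=\int_Ldz$.  Then $\tw(L)\le-n|r|$.
\end{prop}

\begin{lemma}\label{lem:twist}
Suppose that an open book supports $\xi_n$ and that its binding exterior $E$
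contains $k$ tori with properties {\rm (1)--(3)} of Lemma~\ref{lem:tori}.  Then
$k\ge2n+1$.
\end{lemma}

\begin{proof}
Let $\theta\colon E\to\R/\Z$ be the fibration.  Flow along a vector field
tangent to the pages to thicken each $T_j$ to a collar $T^2\times[-2,2]$.  We
may choose coordinates $(q_1,q_2,s)$ on the collar so that $\theta=\mu_jq_2$ for
a positive integer $\mu_j$, and so that $ds\wedge dq_1$ is positive on the
pages.  The same flow pushes $A_j$ into the region between two collars.

A simple closed curve in $T^2$ transverse to the circles
$q_2=\mathrm{const}$ is isotopic, through such curves, to a linear circle.  Use
the traces of these isotopies to extend the annuli across the sets
$1\le|s|\le2$.  Write $N_j$ for the smaller collar $T^2\times[-1,1]$, and $Q_j'$
for the region between $N_j$ and $N_{j+1}$.  Now $A_j$ joins the two boundary
tori of $Q_j'$, and it is still foliated by circles transverse to the pages.
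Near each end it is the product of a linear circle and an interval.

\begin{claim}\label{claim:coords}
There is an identification of $T^3$ with $T^2\times S^1$ such that
\begin{enumerate}
\item each torus $s=\mathrm{const}$ in $N_j$ is a horizontal torus
$T^2\times\{t\}$, on which $(q_1,q_2)$ are affine coordinates, and
\item each horizontal torus in $Q_j'$ meets $A_j$ transversely in one leaf,
which is a linear circle.
\end{enumerate}
\end{claim}

\begin{proof}
An incompressible annulus that joins the two ends of $T^2\times I$ is vertical
up to isotopy.  So there is a diffeomorphism $T^2\times I\to Q_j'$ that takes
$c\times I$ to $A_j$ for some linear circle $c$, and takes the circles
$c\times\{t\}$ to the leaves.  At each end it is isotopic to an affine map,
through diffeomorphisms that take $c$ to the same linear circle.  We may thus
assume that it is affine on the levels near the ends.

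Together with the collars, these products present $T^3$ as the mapping torus of
an affine map of $T^2$.  The linear part of this map is the identity because the
first Betti number is $3$.  The translation part can be removed by translating
the levels, which does not affect (1) or (2).
\end{proof}

Let $\ell_j\subset\R^2$ be the line parallel to the leaves of $A_j$ in these
coordinates.  On the horizontal tori in $N_j$ and $N_{j+1}$ the form $d\theta$
is constant, and it does not vanish on $\ell_j$.

\begin{claim}\label{claim:form}
The open book supports a contact structure $\xi=\ker\alpha$ such that
\begin{enumerate}
\item $\alpha=s\,dq_1+K\mu_j\,dq_2$ on a neighborhood of each $N_j$, for some
$K>0$,
\item $\xi$ is transverse to the leaves of each $A_j$, and
\item $\xi$ does not contain the horizontal line $\ell_j$ at any point of
$N_j\cup N_{j+1}$.
\end{enumerate}
\end{claim}

\begin{proof}
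We follow Thurston and Winkelnkemper \cite{TW}.  Near each component of
$\partial E$ take coordinates $(\varphi,r,\theta)$, where $\varphi\in\R/\Z$ runs
along the binding and $r\ge1$ is the distance from it.  Set
$\beta=(D-r)\,d\varphi$ there, for a constant $D$.  Set $\beta=s\,dq_1$ near
each $N_j$.  On these sets $d\beta$ is positive on the pages.

The manifold $Q_j'\cap E$ is connected, so the monodromy permutes the components
of its fiber transitively.  As $Q_j'$ meets $B$, each of these components has a
boundary circle on $\partial E$.  For large $D$ the integral of $\beta$ over the
boundary of each component is therefore positive.  It follows that $\beta$
extends over any one page as a primitive of a positive area form.  Using local
trivializations and a partition of unity in $\theta$, we extend $\beta$ to $E$
so that $d\beta$ is positive on every page.

For large $K$ the form $\alpha=\beta+K\,d\theta$ is a contact form on $E$.  It
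extends over a neighborhood of $B$, as in \cite{TW}, to a contact form supported
by the open book.  Property (1) holds by construction.  As $K\to\infty$ the
planes $\ker\alpha$ converge uniformly on $E$ to $\ker d\theta$, so (2) and (3)
hold for large $K$.
\end{proof}

\begin{claim}\label{claim:knot}
There is a Legendrian knot $L$ for $\xi$ that meets each horizontal torus
transversely in one point, satisfies $L\cap Q_j'\subset A_j$ for all $j$, and
has $\tw(L)\le-n$.
\end{claim}

\begin{proof}
The line field $\xi\cap TA_j$ is transverse to the leaves of $A_j$.  Any one of
its integral curves is a Legendrian arc that crosses $Q_j'$ and is transverse to
the horizontal tori.  Choose one for each $j$.

A curve $s\mapsto(q_1(s),q_2(s),s)$ in $N_j$ is Legendrian exactly when
$K\mu_jq_2'=-sq_1'$.  We may choose $q_1'$ with prescribed germs at $s=\pm1$ and
with arbitrary values of $\int_{-1}^1q_1'\,ds$ and $\int_{-1}^1sq_1'\,ds$.  So
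the chosen arcs can be joined smoothly across each $N_j$, in any homotopy class.

The homology classes of the resulting Legendrian knots fill a coset of the
horizontal subgroup $H_1(T^2)$, and this coset generates $H_1(T^3)$.  Hence one
of the knots, $L$, has $\int_Ldz\ne0$ in the original coordinates $(x,y,z)$.  As
a graph over $S^1$, the knot $L$ is isotopic to a linear circle in the
coordinates of Claim~\ref{claim:coords}.  The same is true in the original
coordinates, since every diffeomorphism of $T^3$ is isotopic to a linear one.
Finally $\xi$ is isotopic to $\xi_n$, so Proposition~\ref{prop:kanda} gives
$\tw(L)\le-n$.
\end{proof}

The horizontal planes identify the normal bundle of $L$ with $S^1\times\R^2$.
The linear circles of a fixed slope through the points of $L$ form an
incompressible torus, so the torus framing of $L$ is the constant one.  The
contact framing is given by the line
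\[ \lambda(t)=\xi_{L(t)}\cap T(T^2\times\{t\})\subset\R^2 . \]
Thus the net angle through which $\lambda$ turns is $\pm2\pi\tw(L)$.

Between $T_j$ and $T_{j+1}$ the line $\lambda(t)$ is never equal to $\ell_j$, by
parts (2) and (3) of Claim~\ref{claim:form}.  Its net angle on this interval is
therefore less than $\pi$ in absolute value.  Summing over the $k$ intervals
gives
\[ 2\pi n\le 2\pi\,|\tw(L)|<k\pi . \]
Hence $k\ge2n+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The upper bound uses only Sections~\ref{sec:polygons} and~\ref{sec:books}.

\begin{thmA}
For every $n\ge1$, the contact structure $\xi_n$ is supported by the open book
with page $P_{2n+1}$ and monodromy
\[ \Bigl(\prod_{j=0}^{2n}t_{\delta_j}\Bigr)\; t_{c_0}^{-3}
   \Bigl(\prod_{j=1}^{2n-2}t_{c_j}^{-4}\Bigr)\,
   t_{c_{2n-1}}^{-3}\; t_{c_{2n}}^{-(2n+1)} . \]
Hence $\bn(\xi_n)\le 2n+1$ and $\sn(\xi_n)\le 2n+1$.
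\end{thmA}

\begin{proof}
The displayed monodromy is $\phi_a$ for the polygon of Lemma~\ref{lem:fan}.
That polygon has winding number $n$, so the open book supports $\xi_n$ by
Lemma~\ref{lem:book}.  Since $\chi(P_{2n+1})=-(2n+1)$, we have
$\sn(\xi_n)\le2n+1$.

To bound the binding number we need the known fact that $\xi_n$ has no planar
open book.  It is weakly filled by $T^2\times D^2$ \cite{Gi94}, whose
intersection form is zero and whose second Betti number is one.  By Etnyre
\cite{Et04}, every symplectic filling of a contact structure with a planar open
book has negative definite intersection form.  So the support genus of $\xi_n$
is one, and $\bn(\xi_n)\le2n+1$.
\end{proof}

\section{Tame open books with smallest page}\label{sec:lower}

\begin{thmB}
If a tame open book with page $P$ supports $\xi_n$, then $-\chi(P)\ge 2n+1$.
\end{thmB}

\begin{proof}
Lemma~\ref{lem:tori} provides $k$ tori with $k\le-\chi(P)$, and
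Lemma~\ref{lem:twist} shows that $k\ge2n+1$.
\end{proof}

\begin{thmC}
The tame open books that support $\xi_n$ and have $-\chi(P)=2n+1$ are, up to
diffeomorphism, exactly those with page $P_{2n+1}$ and monodromy
$\prod_j t_{\delta_j}t_{c_j}^{-2-\tau_j}$, where $\tau_j$ is the number of
triangles at the $j$th vertex in some triangulation of a convex $(2n+1)$--gon
by diagonals.
\end{thmC}

\begin{proof}
Given a triangulation, Lemma~\ref{lem:farey} provides a polygon of winding
number $n$ with coefficients $a_j=-\tau_j$.  The stated monodromy is $\phi_a$,
so the open book supports $\xi_n$ by Lemma~\ref{lem:book}.  It is tame because
$\phi_a$ is a product of Dehn twists along disjoint curves.

Conversely, let a tame open book with $-\chi(P)=2n+1$ support $\xi_n$.  By
Lemmas~\ref{lem:tori} and~\ref{lem:twist} we have $k=-\chi(P)$.  So
$P=P_{2n+1}$, and the monodromy is $\prod_jt_{\delta_j}^{d_j}t_{c_j}^{m_j}$ with
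$d_j=\pm1$.

Suppose that $d_j=-1$ for some $j$.  The pair of pants that contains $\delta_j$
has an essential arc with both ends on $\delta_j$.  The monodromy acts on this
arc as $t_{\delta_j}^{-1}$, and so it sends the arc to the left.  This is
impossible, because the monodromy of any open book that supports a tight contact
structure is right-veering \cite{HKM}.

Hence the monodromy is $\phi_a$ with $a_j=m_j+2$.  Since the manifold is $T^3$,
Lemma~\ref{lem:book} shows that the $a_j$ are the coefficients of a polygon of
length $2n+1$.  It also shows that the open book supports $\xi_{n'}$, where $n'$
is the winding number of this polygon.  The structures $\xi_n$ are pairwise
non-diffeomorphic, so $n'=n$.  Lemma~\ref{lem:farey} now gives a triangulation
with $\tau_j=-a_j$, and so $m_j=-2-\tau_j$.
\end{proof}

\end{document}
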